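\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\alb}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

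\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Gradings on the Brown algebra and on Lie algebras of type $E$]{Gradings on the Brown algebra\\ and fine gradings on the simple Lie algebras of type $E$\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the gradings by abelian groups on the $56$-dimensional Brown algebra over an algebraically closed field of any characteristic: all gradings up to isomorphism, and fine gradings up to equivalence. There are twelve fine gradings, of which ten exist in characteristic $3$ and two in characteristic $2$. We reach positive characteristic through a lifting theorem for reductive groups, which also classifies the fine gradings on the simple Lie algebras of types $E_6$, $E_7$ and $E_8$ in every characteristic.
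\end{abstract}

\maketitle

\section{Introduction}

The fine gradings on finite-dimensional simple Lie algebras are known over algebraically closed fields of characteristic $0$. The last cases were $E_6$, $E_7$ and $E_8$, each of which has fourteen \cite{DV,Yu} (see also \cite{EKmon,DE}). In positive characteristic, the other types have been handled by passing to matrix, octonion and Albert algebras, but the $E$ types have remained open (see \cite{Thesis}). The most recent progress known to us is due to Kochetov and Yadav \cite{KY}, who classify gradings by cyclic groups in all characteristics.

One of the algebras that coordinatize the $E$ types is the Brown algebra $\cA$, a structurable algebra of dimension $56$. Aranda-Orna, Elduque and Kochetov \cite{AEK} constructed a $\ZZ_4^3$-grading on $\cA$ and proved a recognition theorem: up to equivalence, it is the only $\ZZ_4^3$-grading whose components have dimension at most $1$. Their preprint excludes characteristics $2$ and $3$. The published version admits characteristic $3$ and also computes the Weyl group of the grading.

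Here we drop the assumptions on the grading group, on the dimensions of the components and on the characteristic. Theorem \ref{th:main} classifies up to isomorphism the gradings on $\cA$ by any abelian group, over any algebraically closed field. They form fifteen explicit families in characteristic $0$, and in characteristic $p$ a family occurs if and only if its defining group has no $p$-torsion. Twelve of the families come from fine gradings. It follows that, in characteristic different from $2$, exactly three gradings have one-dimensional components; their universal groups are $\ZZ_4^3$, $\ZZ_2^7$ and $\ZZ\times\ZZ_2^5$. It also follows that the recognition theorem holds as soon as the identity component has dimension $1$ (Theorem \ref{th:recognition}).

Our treatment of positive characteristic applies to every reductive group and every abelian grading group (Theorem \ref{th:lift}). In particular, we prove that the fine gradings on $E_6$, $E_7$ and $E_8$ in characteristic $p$ correspond to those fine gradings in characteristic $0$ whose universal group has no $p$-torsion (Theorem \ref{th:E}).

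Two cases of the lifting theorem are known. For finite groups of order prime to $p$, the comparison of characteristics goes back to Larsen's appendix to \cite{GR}. For cyclic grading groups it is due to Serre \cite{Serre} and, with outer automorphisms allowed, to Kochetov and Yadav \cite{KY}. In characteristic $0$, we use the method of almost fine gradings of Elduque and Kochetov \cite{EKaf}, and the classification of fine gradings on the Albert pair by Aranda-Orna \cite{Ara}. The outer quasitori that we find correspond to quasitori in the automorphism group of $E_6$, where they were studied by Draper and Viruel \cite{DV} and by Yu \cite{Yu} (see also \cite{DEKpure}). We derive their list independently, in a form that exhibits the action of the Weyl groups.

Section \ref{s:prelim} contains the background, and Section \ref{s:lift} the lifting theorem. The fifteen gradings are constructed in Section \ref{s:construction}, and the classification and recognition theorems are proved in Section \ref{s:classification}. Section \ref{s:E} deals with the Lie algebras of type $E$.

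\section{Preliminaries}\label{s:prelim}

\subsection{Gradings and diagonalizable group schemes}

Throughout, $\FF$ is an algebraically closed field of characteristic $p\ge0$. Grading groups are abelian and written additively. As supports are finite, we may assume these groups finitely generated. We use the terminology of \cite[Chapter 1]{EKmon}. A grading has \emph{type} $(n_1,n_2,\dots)$ if it has $n_j$ components of dimension $j$. The $H$-grading induced from a $G$-grading $\Gamma$ by a homomorphism $\alpha\colon G\to H$ is denoted by ${}^\alpha\Gamma$.

Let $G^D$ be the diagonalizable group scheme with character group $G$. The isomorphism classes of $G$-gradings on a finite-dimensional algebra $\mathcal U$ are the conjugacy classes of homomorphisms $G^D\to\bAut(\mathcal U)$. The equivalence classes of fine gradings are the conjugacy classes of maximal diagonalizable subgroup schemes, and the universal group is the character group \cite[\S1.4]{EKmon}.

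Let $\bG$ be a smooth affine group scheme. For an algebraically closed field $k$ over its base, let $\Cl_k(G)$ be the set of $\bG(k)$-conjugacy classes of homomorphisms $G^D_k\to\bG_k$. This set is functorial in $G$, via ${}^\alpha\rho=\rho\circ\alpha^D$. The scheme of homomorphisms $G^D\to\bG$ is smooth, and so is the transporter between any two of them \cite[Exp.~XI, \S\S4--5]{SGA3}. We need two consequences.
\begin{itemize}
\item[(R1)] Over a complete discrete valuation ring with algebraically closed residue field, every homomorphism over the residue field lifts, and two homomorphisms with conjugate reductions are conjugate.
\item[(R2)] Over $k$, conjugacy classes are open in the scheme of homomorphisms. Thus the members of a family parametrized by the affine line are conjugate, and $\Cl_k(G)$ does not change under algebraically closed extensions of $k$ (cf.\ \cite{Eld}).
\end{itemize}

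\subsection{Almost fine quasitori}

Let $\cG$ be a reductive group, possibly disconnected, over an algebraically closed field of characteristic $0$. For a quasitorus (diagonalizable subgroup) $Q$, write $X(Q)$ for the character group, $Q^\circ$ for the identity component, and
\[
W(Q)=\Norm(Q)/\Cent(Q)\subset\Aut X(Q).
\]
We call $Q$ \emph{almost fine} if $\Cent(Q)^\circ=Q^\circ$; this is the condition studied in \cite{Yu}. Centralizers of quasitori are reductive, so every maximal quasitorus is almost fine and equals its own centralizer. A quasitorus containing an almost fine $Q$ is almost fine and has identity component $Q^\circ$.

Let $Q_i$, $i\in I$, represent the conjugacy classes of almost fine quasitori. Put $U_i=X(Q_i)$ and $W_i=W(Q_i)$, and let $\rho_i$ be the inclusion of $Q_i$. Call $\alpha\colon U_i\to G$ \emph{admissible} if it is injective on the torsion subgroup. The next lemma is a variant of the classification method of \cite{EKaf}.

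\begin{lemma}\label{lm:af}
Every homomorphism $\rho\colon G^D\to\cG$ is conjugate to some ${}^\alpha\rho_i$ with $\alpha$ admissible. For admissible $\alpha$ and $\beta$, the homomorphisms ${}^\alpha\rho_i$ and ${}^\beta\rho_j$ are conjugate if and only if $i=j$ and $\beta\in\alpha W_i$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal torus of $\Cent(\rho)$ and put $Q=\rho(G^D)S$. Then $\Cent(Q)^\circ=S$, so $Q$ is almost fine. The equality $Q=\rho(G^D)Q^\circ$ says that $X(Q)\to G$ is admissible. Conversely, if $\rho={}^\alpha\rho_i$ with $\alpha$ admissible, then $\Cent(\rho)\cap\Cent(Q_i^\circ)=\Cent(Q_i)$. Hence $Q_i^\circ$ is a maximal torus of $\Cent(\rho)$, and $Q_i$ arises by the above construction. The lemma now follows from the conjugacy of maximal tori in $\Cent(\rho)$.
\end{proof}

We say that $Q$, as in this proof, is \emph{attached} to $\rho$.

\subsection{The Brown algebra}

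Let $\alb$ be the split Albert algebra over $\ZZ$, with norm $N$, trace form $T$, adjoint $x^\#$ and cross product $x\times y$. The Brown algebra is
\[
\cA=\ZZ e_+\oplus\ZZ e_-\oplus\eta(\alb)\oplus\eta'(\alb),
\]
where $\eta(\alb)$ and $\eta'(\alb)$ are copies of $\alb$, and $e_\pm$ are orthogonal idempotents with sum $1$. The multiplication is determined by
\begin{align*}
e_+\eta(x)&=\eta(x)e_-=\eta(x),& \eta(x)\eta(y)&=\eta'(x\times y),& \eta(x)\eta'(y)&=T(x,y)e_+,\\
e_-\eta'(x)&=\eta'(x)e_+=\eta'(x),& \eta'(x)\eta'(y)&=\eta(x\times y),& \eta'(x)\eta(y)&=T(x,y)e_-.
\end{align*}
The involution interchanges $e_+$ and $e_-$ and fixes the other two summands pointwise. We keep the symbols $\alb$ and $\cA$ after extension of scalars. For $p\ne2$ this is the structurable matrix algebra of \cite{AEK}.

The group scheme $\bH$ of isometries of $N$ is semisimple and simply connected of type $E_6$ over $\ZZ$ \cite[Proposition 2.1]{Als}. An isometry $\vphi$ acts on $\cA$ as $\vphi$ on $\eta(\alb)$ and as its inverse adjoint $\vphi^\dagger$ on $\eta'(\alb)$. Let $\tau$ be the automorphism of $\cA$ that interchanges $e_+$ with $e_-$ and $\eta(x)$ with $\eta'(x)$. Then $\tau\vphi\tau=\vphi^\dagger$. The following is known over fields of characteristic not $2$ or $3$ \cite{Gar}; we need it over $\ZZ$.

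\begin{proposition}\label{pr:aut}
$\bAut(\cA)=\bH\rtimes\langle\tau\rangle$. In particular, every grading on $\cA$ is preserved by the involution.
\end{proposition}

\begin{proof}
We work over an arbitrary commutative ring. The standard basis of $\alb$ consists of weight vectors for a maximal torus of $\bH$, and the $54$ nonzero weights of $\cA$ have multiplicity $1$. The $T$-dual $u^*$ of a basis vector $u$ is, up to sign, a basis vector. For each basis vector $u$ there is another one, $w$, with $u\times w=0$.

Let $K$ be the set of $z\in\cA$ such that the associators satisfy $(z,x,y)+(x,z,y)=0$ for all $x,y$. It is a sum of weight components, and it contains $e_\pm$ by the multiplication rules. For $u$ and $w$ as above,
\[
\bigl(\eta(u),\eta'(u^*),\eta(w)\bigr)+\bigl(\eta'(u^*),\eta(u),\eta(w)\bigr)=\eta(w),
\]
and likewise with $\eta$ and $\eta'$ interchanged. So $K$ is the span of $e_\pm$. Locally on the base, an automorphism therefore fixes or interchanges $e_+$ and $e_-$.

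An automorphism fixing $e_\pm$ is a pair $(\vphi,\psi)$ of linear bijections of $\alb$ with $\psi=\vphi^\dagger$, $\vphi x\times\vphi y=\psi(x\times y)$ and $\psi x\times\psi y=\vphi(x\times y)$. Linearizing $(x^\#)^\#=N(x)x$ twice gives
\[
x^\#\times(y\times z)+(x\times y)\times(x\times z)=T(x^\#,y)z+T(x^\#,z)y+T(x\times y,z)x.
\]
Substitute $\vphi x,\vphi y,\vphi z$, apply $\vphi^{-1}$ and subtract the original identity. We find that $d=\psi^{-1}((\vphi x)^\#)-x^\#$ satisfies
\[
d\times(y\times z)=T(d,y)z+T(d,z)y\quad\text{for all }y,z.
\]
Each weight component $cu$ of $d$ satisfies the same condition. Taking $y=u^*$, and for $z$ a basis vector other than $\pm y$ with $y\times z=0$, we get $c=0$. Thus $(\vphi x)^\#=\psi(x^\#)$ and, symmetrically, $(\psi x)^\#=\vphi(x^\#)$, in all scalar extensions. Now $(x^\#)^\#=N(x)x$ gives $N\circ\vphi=N$.
\end{proof}

\section{Lifting gradings to characteristic zero}\label{s:lift}

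In this section $p>0$, $R$ is the ring of Witt vectors of $\FF$, and $\KK$ is an algebraic closure of its field of fractions. Let $\bG=\bH\rtimes\Delta$, where $\bH$ is now any reductive group scheme over $R$ and $\Delta$ is a finite constant group. Since $R$ is strictly henselian, $\bH$ is split; fix a split maximal torus $\bT$. By (R1), lifting to $R$ and passing to $\KK$ defines a map
\[
\ell\colon\Cl_\FF(G)\longrightarrow\Cl_\KK(G),
\]
which is natural in $G$.

Let $G_{p'}$ be the group of elements of $G$ of finite order prime to $p$. It is a direct summand of $G$, so $G^D=D\times\Phi$, where $D=(G/G_{p'})^D$ and $\Phi$ is a finite constant group over $R$ of order prime to $p$. Note that $D_\FF$ is connected.

\begin{theorem}\label{th:lift}
The map $\ell$ is injective. For $\rho\colon G^D_\KK\to\bG_\KK$, the following are equivalent:
\begin{itemize}
\item[i)] the class of $\rho$ is in the image of $\ell$;
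\item[ii)] $\rho(D)$ is contained in a torus;
\item[iii)] the character group of the almost fine quasitorus attached to $\rho$ has no $p$-torsion.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Injectivity.} Let $\rho_1,\rho_2$ be defined over $R$ and conjugate over $\KK$. They are conjugate over a finite extension $K'$ of the field of fractions. Let $R'$ be the valuation ring of $K'$ and $\varpi$ a uniformizer. By the Cartan decomposition \cite[3.3.3]{Tits}, $\bG(K')$ is the union of the double cosets $\bG(R')\lambda(\varpi)\bG(R')$, where $\lambda$ runs over the cocharacters of $\bT$. After conjugating $\rho_1$ and $\rho_2$ by elements of $\bG(R')$, we may thus assume $\rho_2=\lambda(\varpi)\rho_1\lambda(\varpi)^{-1}$.

Embed $\bG$ as a closed subgroup of some $\GL_n$ over $R'$, and regard $\rho_1,\rho_2$ as matrices over the group ring $R'G$. Divide them into blocks according to the weights of $\lambda$. Then $(\rho_2)_{ab}=\varpi^{a-b}(\rho_1)_{ab}$. Hence the reductions satisfy
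\[
(\bar\rho_1)_{ab}=0\ \ (a<b),\qquad(\bar\rho_2)_{ab}=0\ \ (a>b),\qquad(\bar\rho_1)_{aa}=(\bar\rho_2)_{aa}.
\]
So the families $\lambda(t)\bar\rho_1\lambda(t)^{-1}$ and $\lambda(t)^{-1}\bar\rho_2\lambda(t)$ extend to $t=0$ and agree there. The extended families take values in $\bG_\FF$, since it is closed. By (R2), $\bar\rho_1$ and $\bar\rho_2$ are conjugate.

i)$\Rightarrow$ii). Let $\rho$ be a lift of $\bar\rho$. The centralizer of $\bar\rho(D)$ is smooth. As $\bar\rho(D)$ is connected, it is a central subgroup scheme of the identity component of this centralizer. It therefore lies in a Cartan subgroup, which is the product of a torus and a unipotent group, and so it lies in a torus. We may assume $\bar\rho(D)\subset\bT_\FF$. A homomorphism $D\to\bT$ is given by a map of character groups, so $\bar\rho|_D$ has a lift with values in $\bT$. By (R1), this lift is conjugate to $\rho|_D$.

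Assume ii). The identity component of $\Cent(\rho(D))$ is reductive of maximal rank, and each of its maximal tori contains $\rho(D)$. One of these tori is normalized by the finite abelian group $\rho(\Phi)$ \cite[II.5.16]{SS}. After conjugation, we may therefore assume
\begin{equation}\label{eq:normal}
\rho(D)\subset\bT_\KK,\qquad\rho(\Phi)\subset\bN(\KK),
\end{equation}
where $\bN$ is the normalizer of $\bT$ in $\bG$.

ii)$\Rightarrow$i). We have $\bN(\KK)=\bT(\KK)\bN(R)$, because the Weyl group has representatives over $R$ and each element of $\Delta$ moves $\bT$ to an $\bH(R)$-conjugate. Write $\rho(x)=t_xn_x$ accordingly, for $x\in\Phi$. Let $\bar R$ be the valuation ring of $\KK$. The classes of the $t_x$ form a $1$-cocycle of $\Phi$ in $\bT(\KK)/\bT(\bar R)$. This group is a $\QQ$-vector space, so the cocycle is a coboundary. Conjugating by an element of $\bT(\KK)$, which does not affect $\rho|_D$, we obtain $\rho(\Phi)\subset\bN(R')$ for some $R'$ as above.

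Now $\rho|_D$ and $\rho|_\Phi$ are both defined over $R'$. They commute over $\KK$ and hence, by flatness, over $R'$. Thus $\rho$ is defined over $R'$. By (R1), it is conjugate to any lift to $R$ of its reduction.

ii)$\Rightarrow$iii). In the situation \eqref{eq:normal}, $\rho(D)$ lies in the group $F$ of fixed points of $\rho(\Phi)$ on $\bT(\KK)$. The norm map $\bT(\KK)\to F$ has connected image and restricts to the $|\Phi|$-th power map on $F$. So $F/F^\circ$ has order prime to $p$, which forces $\rho(D)\subset F^\circ$. Choose a maximal torus $S$ of $\Cent(\rho)$ containing $F^\circ$. The attached quasitorus is $\rho(\Phi)S$, and its component group has order prime to $p$.

iii)$\Rightarrow$ii). The group $D$ has no nontrivial finite quotient of order prime to $p$, so $\rho(D)$ lies in the identity component of the attached quasitorus.
\end{proof}

Apply the notation of Lemma \ref{lm:af} to $\bG(\KK)$, and let $I_p$ be the set of $i\in I$ such that $U_i$ has no $p$-torsion. For $i\in I_p$, choose $\bar\rho_i\colon U_i^D\to\bG_\FF$ whose class lifts to that of $\rho_i$.

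\begin{corollary}\label{cor:lift}
\begin{itemize}
\item[i)] Lemma \ref{lm:af} holds over $\FF$, with $I_p$ and $\bar\rho_i$ in place of $I$ and $\rho_i$, and with the same groups $U_i$ and $W_i$.
\item[ii)] The $\bar\rho_i$ are embeddings. Up to conjugacy, the maximal diagonalizable subgroup schemes of $\bG_\FF$ are, without repetition, the images of those $\bar\rho_i$ for which $Q_i$ is maximal among the conjugates of the $Q_j$, $j\in I_p$.
\item[iii)] If $p\nmid|\Delta|$, the $Q_i$ occurring in ii) are exactly the maximal quasitori of $\bG(\KK)$ whose character group has no $p$-torsion.
\end{itemize}
\end{corollary}

\begin{proof}
Part i) combines Lemma \ref{lm:af} and Theorem \ref{th:lift}. If $\bar\rho_i$ were induced from a proper subgroup of $U_i$, the same would hold for $\rho_i$; so $\bar\rho_i$ is an embedding. Its image is conjugate into that of $\bar\rho_j$ if and only if $\bar\rho_i$ is conjugate to some ${}^\alpha\bar\rho_j$. Since $\ell$ is injective and natural, this condition is the same over $\FF$ and over $\KK$. This gives ii).

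For iii), let $Q=Q_i$ with $i\in I_p$, and let $Q'\supset Q$ be a quasitorus. An element $x\in Q'$ of $p$-power order lies in $\bH(\KK)$, hence in the centralizer of $Q^\circ$ in $\bH(\KK)$, which is connected. So $\langle x\rangle Q^\circ$ lies in a torus. Apply the implication ii)$\Rightarrow$iii) of Theorem \ref{th:lift} to the inclusion of the almost fine quasitorus $\langle x\rangle Q$. It gives $x\in Q^\circ$. Thus $Q'$ is conjugate to some $Q_j$ with $j\in I_p$, and the claim follows.
\end{proof}

\section{A construction of fifteen gradings}\label{s:construction}

In this section the ground field is $\CC$. Put $\cG=\Aut(\cA)=\cH\rtimes\langle\tau\rangle$ and $\cL=\Lie\cH$. The elements and subgroups of $\cH$ are called \emph{inner}, and all others \emph{outer}. The center $Z\cong\ZZ_3$ of $\cH$ is inverted by outer elements. The group $\Aut(\alb)$ is both the stabilizer of $1\in\alb$ and the centralizer of $\tau$ in $\cH$.

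We write $\alb=\bigoplus_{i=1}^3(\CC E_i\oplus\iota_i(\cC))$ as in \cite{AEK}, where $\cC$ is the octonion algebra and $\iota_i(x)\iota_{i+1}(y)=\iota_{i+2}(\bar x\bar y)$. Grade $\cC$ by $\Omega=\ZZ_2^3$, and choose a homogeneous basis $\{x_g\}$ of elements of norm $1$. Thus $\wh\Omega\subset\Aut(\cC)\subset\Aut(\alb)$.

We use the following facts from \cite[Chapters 4 and 5]{EKmon}. The Weyl group of the $\Omega$-grading on $\cC$ is $\GL(\Omega)$. The fine gradings on $\alb$ have universal groups
\[
\ZZ^4,\qquad\ZZ_2^2\times\Omega,\qquad\ZZ\times\Omega,\qquad\ZZ_3^3.
\]
Their Weyl groups are, respectively, $W(F_4)$, the stabilizer of $\Omega$ in $\GL_5(2)$, $\Aut(\ZZ\times\Omega)$ and $\SL_3(3)$. The last grading has $27$ one-dimensional components, spanned by invertible elements. We denote its quasitorus by $V$.

\subsection{Inner quasitori}

Let $S\subset\cH$ be the torus of the isometries
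\[
c_\lambda\colon\ \iota_i(x)\mapsto\lambda_i\iota_i(x),\quad E_i\mapsto\lambda_i^{-2}E_i\qquad(\lambda_1\lambda_2\lambda_3=1).
\]
It contains $Z$ and is inverted by $\tau$. Its character group $\Lambda$ is generated by the $\veps_i\colon c_\lambda\mapsto\lambda_i$. Write $S[2]=\{1,z_1,z_2,z_3\}$, where $\veps_i(z_i)=1$. Let $P_1$ be a maximal torus of $\cH$, and put
\[
P_2=S\times\wh\Omega,\qquad P_3=Z\times V.
\]

We have $X(P_2)=\Lambda\times\Omega$, and the weights of $P_2$ on $\alb$ are $(-2\veps_i,0)$ and $(\veps_i,g)$. Decompose $\cL$ into $\Lie S$, $\mathfrak{so}(\cC)$ and the six copies of $\cC$ given by off-diagonal elementary matrices. This shows that the nonzero weights of $P_2$ on $\cL$ are
\begin{equation}\label{eq:weights}
(0,g)\ \ (0\ne g\in\Omega)\qquad\text{and}\qquad(\veps_i-\veps_j,g)\ \ (i\ne j,\ g\in\Omega).
\end{equation}
Since $\cL$ contains the multiplications by traceless elements of $\alb$, every nonzero character of $P_3/Z$ is a weight on $\cL$.

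Let $M=\Hom(\Lambda,\Omega)$. We write $f\in M$ as the triple $(f_1,f_2,f_3)$, where $f_i=f(\veps_i)$ and $\sum f_i=0$. It acts on $X(P_2)$ by $(\mu,g)\mapsto(\mu,g+f(\mu))$. For $v\in\wh\Omega$, put $f(v)=c_{(v(f_1),v(f_2),v(f_3))}\in S[2]$.

For $0\ne a\in\Omega$ and $x=x_a$, the Moufang identity shows that
\[
\nu_i(a)\colon\ \iota_i(y)\mapsto\iota_i(\bar xy\bar x),\quad\iota_{i+1}(y)\mapsto\iota_{i+1}(yx),\quad\iota_{i+2}(y)\mapsto\iota_{i+2}(xy)
\]
defines an automorphism of $\alb$ fixing $E_1,E_2,E_3$. Its square is $z_i$. It normalizes $P_2$ and induces the element $f\in M$ with $f_i=0$ and $f_{i+1}=f_{i+2}=a$. Put $\nu_i(0)=1$ and, for $f=(a,a+b,b)$, put $\nu_f=\nu_3(a)\nu_1(b)$.

\begin{lemma}\label{lm:inner}
Up to conjugacy, the almost fine inner quasitori are $P_1$, $P_2$, $P_3$ and $V$. The $P_i$ are their own centralizers in $\cG$. Moreover,
\begin{gather*}
W(P_1)=\{\pm1\}\times W(E_6),\qquad W(P_2)=\{\pm1\}\times\bigl(M\rtimes(S_3\times\GL(\Omega))\bigr),\\
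W(P_3)=\{(k,g)\mapsto(\pm k,Ag+kb)\mid A\in\SL_3(3),\ b\in\ZZ_3^3\},\qquad W(V)=\SL_3(3),
\end{gather*}
where $X(P_3)=\ZZ_3\times\ZZ_3^3$. In each $W(P_i)$, the outer elements are those with the minus sign.
\end{lemma}

\begin{proof}
Each $P_i$ contains $Z$ and has $27$ distinct weights on $\alb$, so its centralizer consists of diagonal isometries. For $i=2$ or $3$, such an isometry can be multiplied by an element of $S$ or $Z$, respectively, so that it fixes $1$. It then lies in the quasitorus of the fine grading on $\alb$ by $\ZZ_2^2\times\Omega$ or $\ZZ_3^3$. Thus $\Cent(P_i)=P_i$.

The automorphism group of the Albert pair is $\CC^\times\cH$, and this pair has exactly three fine gradings up to equivalence \cite[\S4]{Ara}. So $\cH$ has three classes of maximal quasitori, and these are represented by the $P_i$. An almost fine subgroup of $P_i$ is the annihilator of a finite subgroup of $X(P_i)$ that contains no nonzero weight of $\cL$. By the lists of weights above, the only proper ones are the complements to $Z$ in $P_3$.

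The group $W(P_1)$ is standard. The group displayed for $W(P_2)$ consists of all automorphisms of $\Lambda\times\Omega$ that preserve the weights of $\cA$. It is realized by $\tau$, the $\nu_f$, the permutations of matrix indices and automorphisms of $\cC$.

If $x\in\alb$ has norm $1$ and degree $g\in\ZZ_3^3$, its quadratic operator $U_x$ lies in $\cH$ and shifts degrees by $2g$. These operators realize all $b$. An inner element of $\Norm(P_3)$ that fixes the weight of $1\in\alb$ lies in $Z\Aut(\alb)$, and so induces an element of $\SL_3(3)$. This gives $W(P_3)$. It also shows that all complements to $Z$ are conjugate to $V$. Finally, $W(V)=\SL_3(3)$ because $\Norm(V)\subset\Norm(P_3)$.
\end{proof}

Put $Q_i=P_i$ for $i=1,2,3$, and $Q_{13}=V$.

The squares and commutators of the $\nu_f$ lie in $P_2\cap\Aut(\alb)=S[2]\times\wh\Omega$. Modulo $S[2]$, they can be read off from their action on $\iota_2(\cC)$, up to a global sign. There $\nu_3(a)$ and $\nu_1(b)$ act as left multiplication by $x_a$ and right multiplication by $x_b$. Their commutator multiplies $x_g$ by $(a\wedge b)(g):=(-1)^{\det(a,b,g)}$. Hence
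\begin{equation}\label{eq:comm}
\nu_f^2\equiv f_1\wedge f_2,\qquad[\nu_f,\nu_{f'}]\equiv(f_1\wedge f'_2)(f'_1\wedge f_2)\pmod{S[2]}.
\end{equation}

\subsection{Outer quasitori}\label{ss:outer}

For an outer quasitorus $Q$, put $Q_0=Q\cap\cH$. Let $g_0\in X(Q)$ be the character with kernel $Q_0$; it is the degree of $e_+-e_-$. As a $Q$-module, $\cA$ is induced from $\CC e_+\oplus\eta(\alb)$, so
\begin{equation}\label{eq:dim}
\dim\cA_g=\text{the multiplicity of }g|_{Q_0}\text{ in }\CC\oplus\alb.
\end{equation}

Let $P$ be one of the $P_i$, and put $X=X(P)$. Let $\theta\in W(P)$ be an outer involution with $P=ZP^\theta P^\circ$, and let $\sigma\in\Norm(P)$ represent $\theta$. Then $\sigma^2\in P^\theta$, so
\[
Q_\theta=\langle\sigma\rangle P^\theta
\]
is a quasitorus. Here $X(P^\theta)=X/(1-\theta)X$. The group $(1-\theta)P=\{x\theta(x)^{-1}\mid x\in P\}$ contains $Z$, and $P^\circ\subset P^\theta\cdot(1-\theta)P$. Thus
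\begin{equation}\label{eq:split}
P=P^\theta\cdot(1-\theta)P.
\end{equation}
So any two choices of $\sigma$ are $P$-conjugate up to a factor in $P^\theta$, and the conjugacy class of $Q_\theta$ depends only on that of $\theta$. We now list the cases we need.

\smallskip
\noindent\emph{The case $P=P_1$.} Let $\theta=-w_r$, where $w_r$ is the product of the reflections in $r\le4$ orthogonal roots $\beta_1,\dots,\beta_r$. For $r=4$, we can take $\sigma=\tau$. Then $Q_4:=Q_\theta$ is the product of $\langle\tau\rangle$ and a maximal torus of $\Aut(\alb)$.

For $r\le3$, choose the $\beta_j$ among the simple roots. Then $1-w_r$ has rank $r$ on $X/2X$. So $X$ is the sum of $r$ regular and $6-2r$ trivial $\ZZ\langle w_r\rangle$-modules, and
\begin{equation}\label{eq:lattice}
X/(1-\theta)X\cong\ZZ^r\times\ZZ_2^{6-2r}.
\end{equation}
Let $\omega\in\cG$ induce the Chevalley involution. Its square lies in $Z$ and commutes with $\omega$, so $\omega^2=1$. Let $m_j$ be a symmetric antidiagonal matrix in the subgroup $\SL_2$ attached to $\beta_j$. Then $\sigma=\omega m_1\cdots m_r$ is an involution representing $\theta$. For $r=0,1,2$, we denote $Q_\theta$ by $Q_8$, $Q_9$, $Q_{10}$, respectively.

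If $r=0$, then $X/2X$ is a quadratic space over $\ZZ_2$ of Witt index $2$, with orthogonal group $W(E_6)$. The roots give its $36$ nonsingular vectors, and the weights of $\alb$ give its $27$ nonzero singular vectors. Let $B$ be a totally singular subspace of dimension $1$ or $2$. We denote by $Q_{14}$, respectively $Q_{15}$, the product of $\langle\sigma\rangle$ and the annihilator of $B$ in $P^\theta$.

If $r=1$ or $2$, the roots fixed by $w_r$ form a system $\Psi$ of type $A_5$ or $A_3$. The parities of the pairings with the elements of $\Psi$ are well defined on $X/(1-\theta)X$. On $\Psi$ itself they take $15$, respectively $3$, different patterns, all nonzero. By \eqref{eq:lattice}, $\Psi$ maps onto the set of nonzero torsion elements. Consequently, a class is determined by these parities and its pairings with the $\beta_j$. The restrictions of $\alb$ to $A_1A_5$ and $A_1^2A_3$ are
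\[
(2,6)+(1,15)\quad\text{and}\quad(2,1,4)+(1,2,\bar4)+(2,2,1)+(1,1,6)+(1,1,1).
\]
For $r=1$, the $27$ weights therefore remain distinct and nonzero. For $r=2$, the weights of $(1,1,6)$ are identified in pairs, the last weight becomes zero, and there are no other coincidences.

\smallskip
\noindent\emph{The case $P=P_2$.} Let $\theta=-f$ with $f\in M$, and take $\sigma=\tau\nu_f$. Then
\[
P^\theta=\{tv\mid t\in S,\ v\in\wh\Omega,\ t^2=f(v)\},\qquad(1-\theta)X=\{(2\mu,f(\mu))\mid\mu\in\Lambda\},
\]
and $Q_\theta$ has order $64$. The $24$ weights $(\veps_i,g)$ remain distinct and nonzero on $P^\theta$, while $(-2\veps_i,0)$ becomes $(0,f_i)$. There are three possibilities, according to the rank of $f$.
\begin{itemize}
\item For $f=0$ we get $Q_5\cong\ZZ_2^6$.
\item For $f=(a,a,0)$, $a\ne0$, we have $\sigma^2=z_3$. The only squares in $Q_{11}:=Q_\theta$ are $1$ and $z_3$, so $Q_{11}\cong\ZZ_4\times\ZZ_2^4$.
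\item For $f=(a,a+b,b)$ with $a,b$ independent, \eqref{eq:comm} gives $\sigma^2\equiv v_0:=a\wedge b$ modulo $S[2]$. Complete $v_0$ to a basis $v_0,v_1,v_2$ of $\wh\Omega$, and choose $q_j\in P^\theta\cap Sv_j$ for $j=1,2$. The elements $q_j^2=f(v_j)$ generate $S[2]$. So $\sigma,q_1,q_2$ is a basis of $Q_{12}:=Q_\theta\cong\ZZ_4^3$.
\end{itemize}
Next let $\theta=-s$, where $s=(12)\in S_3$. Take for $\sigma$ the involution obtained by composing $\tau$ with the transposition of matrix indices. Here $(1-\theta)X=\ZZ\veps_3$, so $X(P^\theta)=\ZZ\times\Omega$. Two weights of $\alb$ become zero, and the other $25$ remain distinct. We put $Q_6=Q_\theta$.

\smallskip
\noindent\emph{The case $P=P_3$.} Taking $\sigma=\tau$ gives $Q_7=\langle\tau\rangle\times V$.

\smallskip
Let $\Gamma_i$ be the grading on $\cA$ by $U_i=X(Q_i)$ defined by $Q_i$. The above descriptions and \eqref{eq:dim} give Table \ref{tab:brown}.

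\begin{table}[ht]
\caption{The gradings $\Gamma_i$. The last three are not fine.}\label{tab:brown}
\begin{tabular}{r|l|l|l|c}
$i$&quasitorus&$U_i$&type&$\dim\cA_0$\\ \hline
1&$P_1$&$\ZZ^6$&$(54,1)$&2\\
2&$P_2$&$\ZZ^2\times\ZZ_2^3$&$(54,1)$&2\\
3&$P_3$&$\ZZ_3^4$&$(54,1)$&2\\ \hline
4&$P_1$, $\theta=-w_4$&$\ZZ^4\times\ZZ_2$&$(48,0,0,2)$&4\\
5&$P_2$, $\theta=-1$&$\ZZ_2^6$&$(48,0,0,2)$&4\\
6&$P_2$, $\theta=-s$&$\ZZ\times\ZZ_2^4$&$(50,0,2)$&3\\
7&$P_3$, $\theta=\tau$&$\ZZ_2\times\ZZ_3^3$&$(52,2)$&2\\
8&$P_1$, $\theta=-1$&$\ZZ_2^7$&$(56)$&1\\
9&$P_1$, $\theta=-w_1$&$\ZZ\times\ZZ_2^5$&$(56)$&1\\
10&$P_1$, $\theta=-w_2$&$\ZZ^2\times\ZZ_2^3$&$(40,8)$&2\\
11&$P_2$, $f$ of rank $1$&$\ZZ_4\times\ZZ_2^4$&$(48,4)$&2\\
12&$P_2$, $f$ of rank $2$&$\ZZ_4^3$&$(56)$&1\\ \hline
13&$V$&$\ZZ_3^3$&&4\\
14&$P_1$, $\theta=-1$, $\dim B=1$&$\ZZ_2^6$&&2\\
15&$P_1$, $\theta=-1$, $\dim B=2$&$\ZZ_2^5$&&4
\end{tabular}
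\end{table}

\section{Classification and recognition theorems}\label{s:classification}

Let $I_p$ be the set of $i\in\{1,\dots,15\}$ such that $U_i$ has no $p$-torsion; for $p=0$ it contains all fifteen indices. The groups $W_i=W(Q_i)\subset\Aut(U_i)$ are given by Lemma \ref{lm:inner} and by Proposition \ref{pr:weyl} below. In this section we prove the following two results.

\begin{theorem}\label{th:main}
Let $\cA$ be the Brown algebra over an algebraically closed field of characteristic $p\ge0$. There are $U_i$-gradings $\Gamma_i$ on $\cA$, $i\in I_p$, with the dimensions shown in Table \ref{tab:brown} and with the following properties.
\begin{itemize}
\item[i)] For any abelian group $G$, every $G$-grading on $\cA$ is isomorphic to ${}^\alpha\Gamma_i$ for some $i\in I_p$ and some $\alpha\colon U_i\to G$ that is injective on torsion. Two such gradings ${}^\alpha\Gamma_i$ and ${}^\beta\Gamma_j$ are isomorphic if and only if $i=j$ and $\beta\in\alpha W_i$.
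\item[ii)] Every fine grading on $\cA$ is equivalent to exactly one $\Gamma_i$ with $i\in I_p$ and $i\le12$. Each of these is fine, with universal group $U_i$ and Weyl group $W_i$. Their number is $12$ if $p\ne2,3$, is $10$ if $p=3$, and is $2$ if $p=2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:recognition}
Let $\Gamma$ be a $G$-grading on $\cA$ with $\dim\cA_0=1$. Then $p\ne2$, and $\Gamma$ is isomorphic to ${}^\alpha\Gamma_i$ with $i\in\{8,9,12\}$ and $\alpha$ injective on torsion. Consequently, for $p\ne2$:
\begin{itemize}
\item[i)] up to equivalence, $\Gamma_8$, $\Gamma_9$ and $\Gamma_{12}$ are the only gradings on $\cA$ whose components have dimension at most $1$;
\item[ii)] if $G$ has no subgroup isomorphic to $\ZZ_2^5$, then $\Gamma$ is equivalent to $\Gamma_{12}$, which is the $\ZZ_4^3$-grading of \cite{AEK};
\item[iii)] there are exactly $14$ isomorphism classes of $\ZZ_4^3$-gradings with $\dim\cA_0=1$.
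\end{itemize}
\end{theorem}

Until Subsection \ref{ss:proofs}, we keep the ground field $\CC$ and the notation of Section \ref{s:construction}.

\subsection{The almost fine quasitori of $\Aut(\cA)$}

\begin{lemma}\label{lm:reduce}
Let $Q$ be an almost fine outer quasitorus. Then $\Cent(Q_0)^\circ$ is a torus, and $P=ZQ_0\Cent(Q_0)^\circ$ is a maximal quasitorus of $\cH$, normalized by $\Norm(Q)$. The outer elements of $Q$ induce an involution $\theta\in W(P)$ with $P=ZP^\theta P^\circ$. The group $Q_0$ has finite index in $P^\theta$, and no nonzero weight of $P$ on $\cL$ is trivial on $Q_0$.
\end{lemma}

\begin{proof}
An outer element $\sigma\in Q$ acts on the reductive Lie algebra $\cL^{Q_0}$ with square $1$. Its fixed subalgebra is $\Lie Q^\circ$, which is central in $\cL^{Q_0}$. So $\sigma$ acts as $-1$ on the derived algebra. The latter is then abelian as well as semisimple, hence zero.

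Thus $P$ is an almost fine inner quasitorus with $P^\circ=\Cent(Q_0)^\circ$. It contains $Z$, so it is maximal by Lemma \ref{lm:inner}. The other assertions follow from $Q_0\subset P^\theta$, from $(P^\theta)^\circ\subset\Cent(Q)^\circ=Q^\circ$, and from $\cL^{Q_0}=\Lie P^\circ$.
\end{proof}

\begin{proposition}\label{pr:list}
The groups $Q_1,\dots,Q_{15}$ represent the conjugacy classes of almost fine quasitori of $\cG$, without repetition. The maximal ones are $Q_1,\dots,Q_{12}$.
\end{proposition}

\begin{proof}
Lemma \ref{lm:inner} covers the inner case. By Lemma \ref{lm:reduce}, an almost fine outer quasitorus is a subgroup of some $Q_\theta$. Its inner part is the annihilator of a finite subgroup $B\subset X/(1-\theta)X$ satisfying
\begin{itemize}
\item[$(*)$] $B$ contains the image of no nonzero weight of $P$ on $\cL$.
\end{itemize}
Conversely, an outer subgroup of $Q_\theta$ with such an inner part is almost fine, and Lemma \ref{lm:reduce} applied to it recovers $P$ and $\theta$. We determine the possible $\theta$ and $B$.

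Let $P=P_1$. Every element of order at most $2$ in $W(E_6)$ is conjugate to exactly one $w_r$, $0\le r\le4$ \cite{Carter}. The roots whose image is torsion are those fixed by $w_r$.
\begin{itemize}
\item If $r=4$, no root is fixed and there is no torsion. So $(*)$ holds and $B=0$.
\item If $r=3$, some root is fixed, and its image is zero by \eqref{eq:lattice}. So $(*)$ cannot hold.
\item If $r=1$ or $2$, the fixed roots map onto the set of nonzero torsion elements. So $(*)$ holds exactly for $B=0$.
\item If $r=0$, then $(*)$ says that $B$ is totally singular. By Witt's theorem, $B$ is determined up to $W(E_6)$ by its dimension, which is $0$, $1$ or $2$. All choices of $\sigma$ are $P_1$-conjugate.
\end{itemize}

Let $P=P_2$. As $\theta$ is trivial on $P/P^\circ$, its component in $\GL(\Omega)$ is trivial. So $\theta=-sf$ with $s\in S_3$, $s^2=1$ and $f\in M$. If $s=1$, the class of $\theta$ is determined by the rank of $f$, because $S_3=\GL(\Lambda/2\Lambda)$. If $s\ne1$, then $M$ is a free $\ZZ_2\langle s\rangle$-module, so $\theta$ is conjugate to $-s$. In both cases, the formulas for $(1-\theta)X$ in Subsection \ref{ss:outer} show that the weights \eqref{eq:weights} have nonzero images and that these include all nonzero torsion elements. So $(*)$ holds exactly for $B=0$.

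Let $P=P_3$. Then $P^\theta$ is a complement to $Z$, so we may assume $P^\theta=V$ and $\theta=\tau$. Again $(*)$ holds exactly for $B=0$.

This proves the first assertion. The groups $Q_1,Q_2,Q_3$ are maximal by Lemma \ref{lm:inner}, whereas $Q_{13}\subset Q_3$ and $Q_{14},Q_{15}\subset Q_8$. If some $Q_i$ with $4\le i\le12$ were not maximal, it would be a proper subgroup of finite index in a conjugate of another outer $Q_j$. Comparing dimensions and numbers of components gives $i\in\{5,6,11,12\}$ and $j\in\{8,9\}$. But the inner parts of $Q_8$ and $Q_9$ lie in a maximal torus, while the centralizers of the inner parts of these $Q_i$ have dimension $2$.
\end{proof}

\subsection{Weyl groups}

The group in part iv) below was computed in the published version of \cite{AEK}. We include a proof, since it comes out of the same argument as the rest.

\begin{proposition}\label{pr:weyl}
The groups $W_i$ of the outer quasitori are as follows.
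\begin{itemize}
\item[i)] For $i=4,5,6,7$, we have $U_i=\langle g_0\rangle\times H$, where $H$ is the universal group of a fine grading on $\alb$, and $W_i$ consists of the maps $(k,h)\mapsto(k+\phi(h),w(h))$. Here $w$ belongs to the Weyl group of that grading. The homomorphism $\phi\colon H\to\langle g_0\rangle$ is required to vanish on the long roots if $i=4$, on $\Omega$ if $i=5,6$, and everywhere if $i=7$.
\item[ii)] For $i=8,9,10,14,15$, the group $W_i$ consists of all automorphisms that fix $g_0$ and act on $U_i/\langle g_0\rangle$ as some element of $W(E_6)$ that commutes with $\theta$ and stabilizes $B$.
\item[iii)] Write $2U_{11}=\{0,h\}$. Then $W_{11}$ is the stabilizer of $g_0$ and of a symplectic form on $U_{11}[2]/\langle g_0+h\rangle\cong\ZZ_2^4$, specified in the proof.
\item[iv)] $W_{12}$ is the stabilizer of $g_0$ in $\SL_3(\ZZ_4)$.
\end{itemize}
\end{proposition}

\begin{proof}
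Let $Q=Q_\theta$, let $C$ be the centralizer of $\theta$ in $W(P)$, and put $Y=P^\theta\cap(1-\theta)P$. By Lemma \ref{lm:reduce}, $\Norm(Q)\subset\Norm(P)$. By \eqref{eq:split}, every element of $C$ has a representative that normalizes $Q$. An element $x\in P$ normalizes $Q$ if and only if $x\theta(x)^{-1}\in Y$. So there is an exact sequence
\[
1\longrightarrow Y\longrightarrow\Norm(Q)/P^\theta\longrightarrow C\longrightarrow1,
\]
in which $y\in Y$ fixes $P^\theta$ pointwise and sends $\sigma$ to $\sigma y$. Since $\Cent(Q)=Q$, we get
\begin{equation}\label{eq:order}
|W(Q)|=|Y|\,|C|/2.
\end{equation}

i) The product of $\langle\tau\rangle$ and a maximal quasitorus of $\Aut(\alb)$ is a maximal quasitorus of $\cG$. By Table \ref{tab:brown}, the four products are conjugate to $Q_4,\dots,Q_7$. So $W_i$ contains $Y$ and the Weyl group of the grading on $\alb$, and these intersect trivially. We have $Y=S[2]$ for $i=4,5$, $Y=Q^\circ[2]$ for $i=6$, and $Y=1$ for $i=7$. These give the stated maps $\phi$. The four values of $|C|/2$ are $1152$, $64\cdot6\cdot168$, $8\cdot2\cdot168$ and $|\SL_3(3)|$. They are the orders of the four Weyl groups, so \eqref{eq:order} completes the proof.

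ii) For $r\le2$, the group $Y$ is the $2$-torsion of the torus $(1-\theta)P_1$, which has dimension $6-r$. By \eqref{eq:lattice}, $Y=Q_0[2]$. Thus $Y$ gives all automorphisms of $U_i$ that fix $g_0$ and are trivial modulo $g_0$, and the claim follows for $i=8,9,10$. For $i=14,15$, we have $(1-\theta)P_1=P_1$. So the same argument applies, with $Y=Q_0$ and with $C$ replaced by the stabilizer of $B$.

In the two remaining cases $Y=S[2]$ and $C=\{\pm1\}\times(M\rtimes C_f)$, where $C_f$ is the stabilizer of $f$ in $S_3\times\GL(\Omega)$. As $M$ has $21$ elements of rank $1$ and $42$ of rank $2$, the order of $C_f$ is $48$ or $24$. We will use two observations.
\begin{itemize}
\item[(a)] An element $f'\in M$ acts on $Q_0$ by $tv\mapsto tvf'(v)$. It sends $\sigma$ to $\sigma q$, where $q\in Q_0$ is congruent modulo $S$ to the commutator in \eqref{eq:comm}.
\item[(b)] Represent $(\pi,A)\in S_3\times\GL(\Omega)$ by a permutation of matrix indices and an automorphism of $\cC$. This representative commutes with $\tau$, normalizes $\wh\Omega$, and conjugates $\nu_j(a)$ to $\nu_{\pi(j)}(Aa)$ modulo $S[2]$.
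\end{itemize}

iii) Here $Q_0[2]=S[2]\times a^\perp$, where $a^\perp\cong\ZZ_2^2$ is the annihilator of $a$ in $\wh\Omega$. The group $Q'=\langle\sigma\rangle Q_0[2]$ is the kernel of $g_0+h$, so $Q'/\langle z_3\rangle$ is dual to $U_{11}[2]/\langle g_0+h\rangle$. Equip $Q'/\langle z_3\rangle$ with the symplectic form for which $\langle\sigma,z_1\rangle$ and $a^\perp$ are orthogonal hyperbolic planes. The form in the statement is the dual one.

This form is preserved by $Y$ and, by (b), by $C_f$. Let $f'\in M$ and put $b=f'_3$. By (a), $f'$ sends $\sigma$ to $\sigma(a\wedge b)$ modulo $S[2]$. Modulo $z_3$, it multiplies $v\in a^\perp$ by $z_1$ if $v(b)=-1$, and fixes $v$ otherwise. Since $a\wedge b$ pairs nontrivially with $v$ exactly when $v(b)=-1$, the form is preserved by $f'$ too.

By \eqref{eq:order}, $|W_{11}|=4\cdot64\cdot48$. The stabilizer in the statement has the same order $32\cdot8\cdot48$. Indeed, $32$ automorphisms of $U_{11}$ are trivial on $U_{11}[2]$. There are $8$ automorphisms of $U_{11}[2]$ that fix $g_0$ and $h$ and are trivial modulo $g_0+h$. Finally, the stabilizer of a nonzero vector in $\mathrm{Sp}_4(2)$ has order $48$.

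iv) By \eqref{eq:order}, $|W_{12}|=4\cdot64\cdot24$, which is the order of the stabilizer of $g_0$ in $\SL_3(\ZZ_4)$. It remains to show that all determinants are $1$. We use the basis $\sigma,q_1,q_2$. The elements of $Y$ are unitriangular.

For $f'\in M$, write $f'(v_j)=f(v_1)^{a_{1j}}f(v_2)^{a_{2j}}$, $j=1,2$. By (a), $f'$ preserves $\langle q_1,q_2\rangle$ and has determinant $1+2(a_{11}+a_{22})$ there. It acts on the quotient as $1+2k$, where $k$ is the exponent of $v_0$ in the commutator in \eqref{eq:comm}. Now the exponent of $v_0$ in $f'_1\wedge f'_2$ is $\det(a_{ij})$, and the commutator is obtained by polarizing at $f$, whose matrix is the identity. Thus $k\equiv a_{11}+a_{22}\pmod2$, and the determinant of $f'$ is $1$.

The determinant therefore factors through $C_f\cong S_4$, and it suffices to evaluate it on one odd element. Take $(\pi,A)$, where $\pi=(13)$ and $A$ interchanges $a$ and $b$ and fixes a third basis vector. We may choose $q_1$ and $q_2$ so that this involution interchanges them. By (b) and \eqref{eq:comm}, it sends $\sigma$ to $\tau\nu_1(b)\nu_3(a)\equiv\sigma^{-1}$ modulo $S[2]$. Its determinant is $(-1)(-1)=1$.
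\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:recognition}}\label{ss:proofs}

By Proposition \ref{pr:aut}, $\bAut(\cA)$ is a group scheme of the kind considered in Section \ref{s:lift}, with $|\Delta|=2$. By (R2), the results obtained over $\CC$ hold over every algebraically closed field of characteristic $0$.

For $p=0$, Theorem \ref{th:main} follows from Lemma \ref{lm:af} and Proposition \ref{pr:list}. For $p>0$, let $\Gamma_i$ be the grading defined by $\bar\rho_i$. It lifts to a grading on $\cA$ over $R$, whose components are free $R$-modules, so the dimensions in Table \ref{tab:brown} are unchanged. Part i) is Corollary \ref{cor:lift}(i).

The list of fine gradings follows from Corollary \ref{cor:lift}(iii) if $p\ne2$. If $p=2$, then $I_2=\{1,3,13\}$ and $Q_{13}\subset Q_3$, so it follows from Corollary \ref{cor:lift}(ii). The Weyl group of a fine $\Gamma_i$ consists of the $w\in\Aut(U_i)$ with ${}^w\Gamma_i\cong\Gamma_i$. By part i), this is $W_i$. Theorem \ref{th:main} is proved.

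The identity component of ${}^\alpha\Gamma_i$ contains that of $\Gamma_i$. So the first assertion of Theorem \ref{th:recognition} follows from the last column of Table \ref{tab:brown}. A coarsening with $56$ nonzero components is not proper, which gives i). Both $U_8$ and $U_9$ contain $\ZZ_2^5$, and an admissible homomorphism on the finite group $U_{12}$ is injective. This gives ii); in particular, it applies to the grading of \cite{AEK}. Finally, $W_{12}$ has index $2\cdot7$ in $\GL_3(\ZZ_4)$, which gives iii). \qed

\section{Fine gradings on the simple Lie algebras $E_6$, $E_7$ and $E_8$}\label{s:E}

Let $\cL$ now be the simple Lie algebra of type $E_r$ over $\FF$, that is, the Chevalley algebra modulo its center. Table \ref{tab:E} recalls the universal groups of the fine gradings in characteristic $0$ \cite{DV,Yu,DE}, arranged by the primes that divide the order of the torsion subgroup.

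\begin{table}[ht]
\caption{Fine gradings in characteristic $0$.}\label{tab:E}
\small
\begin{tabular}{c|p{3.3cm}|p{3.3cm}|p{3.3cm}}
primes&$E_6$&$E_7$&$E_8$\\ \hline
none&$\ZZ^6$&$\ZZ^7$&$\ZZ^8$\\ \hline
$2$&$\ZZ^4{\times}\ZZ_2$, $\ZZ^2{\times}\ZZ_2^3$ (twice), $\ZZ{\times}\ZZ_2^4$, $\ZZ{\times}\ZZ_2^5$, $\ZZ_2^6$, $\ZZ_2^7$, $\ZZ_4{\times}\ZZ_2^4$, $\ZZ_4^3$
&$\ZZ^4{\times}\ZZ_2^2$, $\ZZ^3{\times}\ZZ_2^3$, $\ZZ^2{\times}\ZZ_2^4$, $\ZZ{\times}\ZZ_2^5$, $\ZZ{\times}\ZZ_2^6$, $\ZZ{\times}\ZZ_2{\times}\ZZ_4^2$, $\ZZ_2^7$, $\ZZ_2^8$, $\ZZ_4{\times}\ZZ_2^5$, $\ZZ_2^3{\times}\ZZ_4^2$, $\ZZ_2{\times}\ZZ_4^3$
&$\ZZ^4{\times}\ZZ_2^3$, $\ZZ^2{\times}\ZZ_2^5$, $\ZZ{\times}\ZZ_2^6$, $\ZZ{\times}\ZZ_2^7$, $\ZZ{\times}\ZZ_4^3$, $\ZZ_2^8$, $\ZZ_2^9$, $\ZZ_4{\times}\ZZ_2^6$, $\ZZ_2^2{\times}\ZZ_4^3$\\ \hline
$3$&$\ZZ^2{\times}\ZZ_3^2$, $\ZZ_3^4$&$\ZZ{\times}\ZZ_3^3$&$\ZZ^2{\times}\ZZ_3^3$, $\ZZ_3^5$\\ \hline
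$2,3$&$\ZZ_2{\times}\ZZ_3^3$, $\ZZ_2^3{\times}\ZZ_3^2$&$\ZZ_2^2{\times}\ZZ_3^3$&$\ZZ_6^3$\\ \hline
$5$&&&$\ZZ_5^3$
\end{tabular}
\end{table}

\begin{theorem}\label{th:E}
Let $p>0$. The equivalence classes of fine gradings on $\cL$ are in bijection with the entries of Table \ref{tab:E} for type $E_r$ that have no $p$-torsion. The bijection preserves universal groups and Weyl groups. The numbers of classes are:
\[
\begin{array}{c|cccc}
&p=2&p=3&p=5&p\ge7\\ \hline
E_6&3&10&14&14\\
E_7&2&12&14&14\\
E_8&4&11&13&14
\end{array}
\]
\end{theorem}

The automorphism group of $\cL$ was determined by Steinberg, and the smoothness of the automorphism group scheme is proved in \cite{KY}. For the $E$ types there is a short direct argument.

\begin{lemma}\label{lm:autE}
$\bAut(\cL)=\bH_{\mathrm{ad}}\rtimes\Delta$, where $\bH_{\mathrm{ad}}$ is the adjoint group of type $E_r$ and $\Delta$ is the group of diagram automorphisms.
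\end{lemma}

\begin{proof}
The right-hand side acts faithfully on $\cL$, as does its Lie algebra, so it embeds in $\bAut(\cL)$. The space $\Der(\cL)$ is graded by the root lattice. A derivation of degree $0$ is determined by its eigenvalues on the simple root vectors.

Let $d\ne0$ be a derivation of degree $\mu\ne0$. Then $\mu$ is a root or a difference of two roots. If $\mu=2\alpha$ for a root $\alpha$, then $d$ kills all root vectors except possibly that of $-\alpha$. The latter is a bracket of two others, so $d=0$, a contradiction. In all other cases there is a root $\gamma$ with $(\mu,\gamma)=1$, and $d=[\ad h_\gamma,d]=-\ad(dh_\gamma)$ is inner. Hence $\dim\Der(\cL)\le\dim\bH_{\mathrm{ad}}$.

So $\bAut(\cL)$ is smooth, with identity component $\bH_{\mathrm{ad}}$. Modulo $\bH_{\mathrm{ad}}\rtimes\Delta$, every automorphism centralizes $\bH_{\mathrm{ad}}$. It then acts by a scalar on each root space, and so belongs to a maximal torus of $\bH_{\mathrm{ad}}$.
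\end{proof}

Call a grading on $\cA$ or on $E_6$ \emph{outer} if the corresponding homomorphism does not map into the identity component of the automorphism group scheme.

\begin{proposition}\label{pr:E6}
Let $\cL$ be of type $E_6$. The natural homomorphism $\bAut(\cA)\to\bAut(\cL)$ induces a bijection between the isomorphism classes of outer $G$-gradings on $\cA$ and on $\cL$. Thus Theorem \ref{th:main}(i), with the indices $1,2,3,13$ omitted, also classifies the outer gradings on $E_6$ up to isomorphism.
\end{proposition}

\begin{proof}
Suppose first $p=0$, and let $\rho\colon G^D\to\Aut(\cL)$ be outer. Pulling back $\Aut(\cA)\to\Aut(\cL)$ gives an extension $E$ of $G^D$ by $Z$. Choose $\chi\in G^D$ with $\rho(\chi)$ outer, and a preimage $\sigma\in E$ of $\chi$. Since $\sigma$ inverts $Z$, the map $x\mapsto[\sigma,x]$ is a bijection from each coset of $Z$ onto $Z$. So $\Cent_E(\sigma)$ maps isomorphically onto $G^D$ and defines a lift of $\rho$. Every lift arises in this way, and the three choices of $\sigma$ are conjugate under $Z$. This proves the claim for $p=0$.

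The correspondence preserves the almost fine quasitori attached to the homomorphisms, up to isomorphism, and it is compatible with $\ell$. So Theorem \ref{th:lift} gives the claim for $p>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E}]
Unless $r=6$ and $p=2$, we have $p\nmid|\Delta|$, and the theorem follows from Lemma \ref{lm:autE} and Corollary \ref{cor:lift}.

Let $r=6$ and $p=2$. A quasitorus whose character group has no $2$-torsion is inner. Apply Corollary \ref{cor:lift}(ii) to $\bH_{\mathrm{ad}}\rtimes\Delta$, and Corollary \ref{cor:lift}(iii) to $\bH_{\mathrm{ad}}$. They show that the fine gradings correspond to the maximal quasitori $Q$ of $\bH_{\mathrm{ad}}(\CC)$ such that $X(Q)$ has no $2$-torsion, taken up to conjugacy in the full automorphism group. We must show that such a $Q$ remains maximal in the full group.

Otherwise, $Q$ has index $2$ in an outer maximal quasitorus $Q'$, and the $2$-primary torsion of $X(Q')$ has order $2$. By Table \ref{tab:E}, $X(Q')$ is $\ZZ^4\times\ZZ_2$ or $\ZZ_2\times\ZZ_3^3$. In the first case, $Q$ is a torus of dimension $4$, which is not maximal. In the second case, Proposition \ref{pr:E6} shows that $Q$ is conjugate to the image of $V$. The operators $U_x$ in the proof of Lemma \ref{lm:inner} commute with $V$ modulo $Z$, and they lie outside $ZV$ when $x$ has nonzero degree. So the image of $V$ is not its own centralizer in $\bH_{\mathrm{ad}}(\CC)$, and again $Q$ is not maximal.
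\end{proof}

For $E_7$, $E_8$ and the inner gradings on $E_6$, Corollary \ref{cor:lift}(i) reduces the classification of all gradings up to isomorphism to the determination of the groups $Q_i$ and $W_i$ over $\CC$. We have not made those groups explicit here.

\end{document}
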